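# Propp's 2-adic conjectures on polyomino tilings of Aztec diamonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the four conjectures in Propp's paper on the 2-adic behavior of polyomino tilings of Aztec diamonds. The two about dominoes and square tetrominoes hold modulo 16 and fail modulo every higher power of 2: modulo 32, the number of tilings has least period 96. We prove corrected versions of both, modulo every power of 2. The two conjectures about horizontal skew tetrominoes and square tetrominoes are true.

## 1. Introduction

The Aztec diamond $AD_n$ is the union of the unit lattice squares contained in $|x|+|y|\le n+1$. Let $M(n)$ count its tilings by dominoes and $2\times2$ squares. Let $L(n)$ count its tilings by $2\times2$ squares and horizontal skew tetrominoes (two horizontal dominoes in adjacent rows, offset by one cell). Starting at $n=0$,
$$M:\ 1,\ 3,\ 19,\ 293,\ 10917,\dots\qquad L:\ 1,\ 1,\ 2,\ 6,\ 40,\ 364,\ 7904,\dots$$

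Cohn [Co] wrote the number of domino tilings of a $2n\times2n$ square as $2^nf(n)^2$. He proved that $f$ is 2-adically continuous and that $f(-1-n)=\pm f(n)$. Motivated by this, Propp [Pr] made four conjectures.

1. For all $k\ge1$ and $n\ge0$, $M(n+2^k)\equiv M(n)\pmod{2^k}$.
2. If $n+n'\equiv-3\pmod{2^k}$, then $M(n)+M(n')\equiv0\pmod{2^k}$.
3. For $m\ge1$, the numbers $L_0(m)=L(2m)/2^{2m-1}$ and $L_1(m)=L(2m-1)/2^{m-1}$ are odd integers.
4. Modulo $2^k$, both $L_0$ and $L_1$ are periodic with period dividing $2^k$.

**Previous results.** It was known that $M(n)$ is odd [Pr]; see also the work on cubical matching complexes in [Eh, Jo]. Propp also observed that a lemma of Ciucu [Ci] gives $2^{\lfloor n/2\rfloor}\mid L(n)$. The evidence for the conjectures was a computation of $M(n)$ for $n\le12$ and of $L(n)$ for $n\le15$. Cohn's theorem has been extended to tori [CG], and there are general 2-divisibility results for perfect matchings [BL]. I know of no earlier resolution of any of the four conjectures.

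**New results.** Write $[S]$ for 1 if the statement $S$ holds, and 0 otherwise.

**Theorem 1.** *For all $n\ge0$,*
$$M(n)\equiv n+1+[n\text{ odd}]+16\,[n\equiv0,2,3,5 \bmod 8]+16\,[3\mid n]\pmod{32}.$$
*Hence Conjectures 1 and 2 hold for $k\le4$ and fail for every $k\ge5$. The least period of $M$ modulo $32$ is $96$, and $M$ is not 2-adically continuous.*

For example, $M(32)\equiv17$ and $M(14)+M(15)\equiv16\pmod{32}$. The periodicity and symmetry that Propp predicted do survive if periods may have odd factors.

**Theorem 2.** *For every $k$, the sequence $M(n)\bmod 2^k$, $n\ge0$, is purely periodic. If $\varpi$ is a period and $n+n'\equiv-3\pmod\varpi$, then $M(n)+M(n')\equiv0\pmod{2^k}$.*

**Theorem 3.** *Conjectures 3 and 4 are true.*

**Method.** Cohn's key idea is to expand a tiling number as a 2-adically convergent series whose coefficients are quasi-polynomials in $n$, and to read congruences and functional equations from the coefficients.

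No product formula is known for $M$. We obtain the series by counting antichains, and the functional equation from Ehrhart reciprocity (§§2–4). For $L$, we expand a determinant in symmetric functions of the cyclotomic units that occur in Cohn's paper (§§5–7).

## 2. A 2-adic series for $M$

Order $\mathbb R^4$ by
$$(a,b,c,d)\preceq(a',b',c',d')\iff a\ge a',\ b\ge b',\ c\le c',\ d\le d'.$$
Write $p\ll q$ if all four inequalities are strict, and write $|p|$ for the sum of the coordinates of $p$. Put
$$P_n=\{p\in\mathbb Z_{\ge0}^4:\ |p|\in\{n-1,n-2\}\}.$$
This poset has $\nu(n)=n(n+1)(2n+1)/6$ elements. Let $a_k(n)$ be its number of $k$-element antichains, and let $I_n(x)=\sum_k a_k(n)x^k$.

**Proposition 4.** $M(n)=I_n(2)=\sum_k2^ka_k(n)$.

The correspondence between domino tilings and order ideals goes back to [Th, EKLP]. We verify it in these coordinates.

*Proof.* Assume $n\ge1$. Direct each horizontal grid edge away from its endpoint with $x+y\equiv n-1\pmod2$. Direct each vertical edge away from its endpoint with $x+y\equiv n$. Every cell is then bounded by a directed 4-cycle.

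A *height function* is a function on the vertices of $AD_n$, up to an additive constant, whose increment is $1$ or $-3$ on each directed edge and is $1$ on boundary edges. Each cell has exactly one edge of increment $-3$. So height functions correspond to domino tilings, these edges being the ones that bisect dominoes.

Let $\widetilde P=\{p\in\mathbb Z^4:|p|\in\{n-1,n-2\}\}$. Say that $p=(a,b,c,d)$ lies *over* $(a-b,c-d)$, and give it rank $r(p)=c+d-a-b$. The elements over a vertex form a chain $p+\mathbb Z(-1,-1,1,1)$, with ranks spaced by 4. If $|p|=n-1$, the upper covers of $p$ come from decreasing $a$ or $b$ by one. If $|p|=n-2$, they come from increasing $c$ or $d$ by one. Thus the cover relations are exactly the lifts of directed edges, and they raise the rank by one.

Call $p$ *low* if $\min(c,d)<0$, and *high* if $\min(a,b)<0$. Over $(x,y)$ we have
$$|p|=|x|+|y|+2\min(a,b)+2\min(c,d).$$
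Hence no element over a vertex of $AD_n$ is both low and high. Also, $P_n$ lies over the interior vertices, which are those with $|x|+|y|\le n-1$.

For an order ideal $J$ of $P_n$, let $h_J(v)$ be the least rank of an element over $v$ that is neither low nor in $J$. Over $AD_n$, the low elements together with $J$ form a down-closed set. So every increment of $h_J$ is at most 1 and is congruent to 1 modulo 4. The increments around a cell sum to zero, so each is $1$ or $-3$.

On the boundary, $h_J(x,y)=h_\emptyset(x,y)=2|y|-|p|$, where $p$ is any element over $(x,y)$. This has increment 1 on horizontal edges. It also has increment 1 on vertical boundary edges, since they point away from the $x$-axis. Thus $h_J$ is a height function.

Conversely, normalize a height function $h$ to agree with $h_\emptyset$ on the boundary. Then $h\equiv h_\emptyset\pmod4$. Let $S$ consist of the elements $p$ with $r(p)<h(v)$, where $p$ lies over the vertex $v$ of $AD_n$. This set is closed under descending covers that lie over edges of $AD_n$. Over the boundary it consists of the low elements.

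From a low element over an interior vertex, we can ascend by covers to the boundary while keeping a negative coordinate fixed. So $S$ contains all low elements. Dually, it contains no high element. Hence $h=h_J$ for the ideal $J=S\cap P_n$.

Call an interior vertex *marked* in a domino tiling if both its outgoing edges bisect dominoes. These are exactly the vertices at which the height can be lowered by 4, so they correspond to the maximal elements of $J$. The two dominoes at a marked vertex form a $2\times2$ block. These blocks are disjoint, since the edge bisecting a domino has only one tail.

Given a tiling by dominoes and squares, cut each square into two dominoes so that its center becomes marked. This is a bijection onto the pairs consisting of a domino tiling and a set of its marked vertices. Therefore $M(n)=\sum_J2^{\#\max J}=I_n(2)$. ∎

## 3. Reciprocity and the proof of Theorem 2

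A *quasi-polynomial* is a function on $\mathbb Z$ that is a polynomial on each residue class modulo some positive integer. It is determined by its values at $n\ge0$. We need the following form of Ehrhart–Macdonald reciprocity.

**Lemma 5.** *Let $\mathcal Q\subset\mathbb R^D$ be a full-dimensional rational polytope, and let $\theta\in\mathbb Q^D$. There is a quasi-polynomial $q$ such that*
$$q(n)=\#\bigl(n\mathcal Q\cap(\theta+\mathbb Z^D)\bigr)\quad(n\ge0),$$
$$q(-n)=(-1)^D\,\#\bigl(n\mathcal Q^\circ\cap(-\theta+\mathbb Z^D)\bigr)\quad(n\ge1).$$

*Proof.* Choose $e$ with $e\theta\in\mathbb Z^D$. Apply Stanley's reciprocity theorem for rational cones [BR, Theorem 4.3] to the cone over $\mathcal Q$, with the lattice $e^{-1}\mathbb Z^D\times\mathbb Z$. The theorem says that inverting all variables in the lattice-point generating function of the cone gives $(-1)^{D+1}$ times that of its interior.

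Now average over the characters of $e^{-1}\mathbb Z^D/\mathbb Z^D$ to select the coset of $\theta$. This shows that the generating functions $F(z)$ and $F^\circ(z)$ of the two displayed cardinalities are rational, with poles at roots of unity, and satisfy $F(1/z)=(-1)^{D+1}F^\circ(z)$.

Since $F^\circ(0)=0$, the function $F$ vanishes at infinity. Its coefficients therefore agree with a quasi-polynomial $q$ for all $n\ge0$, and $\sum_{n\ge1}q(-n)z^n=-F(1/z)$ [St, §§4.2, 4.4]. ∎

**Proposition 6.** *Each $a_k(n)$ agrees with a quasi-polynomial for all $n\ge0$. Use these quasi-polynomials to define $I_n(x)\in\mathbb Z[[x]]$ for all $n\in\mathbb Z$. Then $I_{-1}=1$ and*
$$I_{-3-n}(x)=(1-x)^{(n+1)^2+(n+2)^2}\,I_n\!\left(\frac{x}{x-1}\right).\tag{1}$$

*Proof.* We use two kinds of points, as in the Widom–Rowlinson model [WR]. Let $N_{k,l}(n)$ count the tuples $(p_1,\dots,p_k,q_1,\dots,q_l)\in P_n^{k+l}$ with no relation $p_i\preceq q_j$. Put
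$$Z_n(\tau)=\sum_{k,l\ge0}N_{k,l}(n)\frac{\tau^{k+l}}{k!\,l!}.$$
Define $N^\circ_{k,l}(n)$ and $Z_n^\circ$ in the same way, forbidding only $p_i\ll q_j$.

Group the tuples by the ideal $J$ generated by the $q_j$. The $q_j$ must lie in $J$ and include all its maximal elements, and the $p_i$ must avoid $J$. If $J$ has $j$ maximal elements, its contribution is $(e^\tau-1)^je^{(\nu(n)-j)\tau}$. Hence
$$Z_n(\tau)=e^{\nu(n)\tau}I_n(1-e^{-\tau}).\tag{2}$$

By inclusion–exclusion, $N_{k,l}(n)=\sum_E(-1)^{\#E}\Omega_E(n)$. Here $E$ ranges over subsets of $\{1,\dots,k\}\times\{1,\dots,l\}$, and $\Omega_E(n)$ counts the tuples with $p_i\preceq q_j$ for all $(i,j)\in E$.

Let $\mathcal Q_E$ be the polytope of real tuples that satisfy these relations and whose points all lie in the simplex $\{p\in\mathbb R^4_{\ge0}:|p|=1\}$. Dropping the last coordinate of each point makes it a rational polytope in $\mathbb R^{3(k+l)}$. Put
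$$\theta_1=\tfrac18(3,3,1,1),\quad\theta_2=\tfrac18(7,7,1,1),\quad\theta'_1=\tfrac18(1,1,3,3),\quad\theta_2'=\tfrac18(1,1,7,7).$$
Taking every $p_i=\theta_1$ and every $q_j=\theta_1'$ makes all the inequalities strict, so $\mathcal Q_E$ is full-dimensional.

Let $p,q$ be integer vectors with $|p|=n-\varepsilon$ and $|q|=n-\delta$, where $\varepsilon,\delta\in\{1,2\}$. The shifted vectors $p+\theta_\varepsilon$ and $q+\theta'_\delta$ have coordinate sum $n$. Each is nonnegative exactly when the unshifted vector is. Moreover,
$$p\preceq q\iff p+\theta_\varepsilon\preceq q+\theta'_\delta,$$
because $\theta_\varepsilon-\theta_\delta'$ has its first two coordinates in $(0,1)$ and its last two in $(-1,0)$. So $\Omega_E(n)$ is a sum of $2^{k+l}$ counts of the kind in Lemma 5. It is therefore a quasi-polynomial for all $n\ge0$. By (2), so is each $a_k(n)$. A quasi-polynomial that is integer-valued for $n\ge0$ is integer-valued everywhere.

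At $-n$, Lemma 5 counts interior points. These are made of vectors $p-\theta_\varepsilon$ and $q-\theta'_\delta$, with $p,q$ integral, $|p|=n+\varepsilon$ and $|q|=n+\delta$. The strict inequalities say that all coordinates of $p$ and $q$ are at least 1, and that $p_i\ll q_j$ for $(i,j)\in E$. Subtracting $(1,1,1,1)$ identifies these vectors with the elements of $P_{n-1}$. Hence $N_{k,l}(-n)=(-1)^{k+l}N^\circ_{k,l}(n-1)$ for $n\ge1$. Equivalently,
$$Z_{-1-n}(\tau)=Z_n^\circ(-\tau)\qquad(n\ge0).\tag{3}$$
Identity (2) persists for negative $n$. Since $P_0$ is empty, (3) gives $I_{-1}=1$.

In a relation $p\ll q$ in $P_{n+2}$, we must have $p=p'+(1,1,0,0)$ and $q=q'+(0,0,1,1)$ with $p',q'\in P_n$. For such elements, $p\ll q$ is equivalent to $p'\preceq q'$. Each $p_i$ or $q_j$ has
$$w=\nu(n+2)-\nu(n)=(n+1)^2+(n+2)^2$$
other possible values, and these are unconstrained. Thus $Z^\circ_{n+2}(\tau)=e^{2w\tau}Z_n(\tau)$.

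Combining this with (2), (3) and $\nu(-3-n)=-\nu(n+2)$ gives
$$I_{-3-n}(1-e^{-\tau})=e^{-w\tau}I_n(1-e^{\tau}).$$
This is (1) for $n\ge0$. The coefficients on both sides of (1) are quasi-polynomials, so it holds for all $n$. ∎

*Proof of Theorem 2.* Define $M(n)=\sum_j2^ja_j(n)\in\mathbb Z_2$ for all $n\in\mathbb Z$. An integer-valued quasi-polynomial is periodic modulo every positive integer. Modulo $2^k$ only the terms with $j<k$ matter, so $M\bmod 2^k$ is periodic on $\mathbb Z$.

We may substitute $x=2$ in (1), since all the series converge 2-adically. The map $x\mapsto x/(x-1)$ fixes 2, and the exponent in (1) is odd. Therefore
$$M(-3-n)=-M(n)\qquad(n\in\mathbb Z).\tag{4}$$
Any period on $n\ge0$ is also a period on $\mathbb Z$, and the theorem follows. ∎

## 4. Proof of Theorem 1

**Lemma 7.** *For $k\le3$, $a_k(n)$ is a polynomial of degree at most $3k$.*

*Proof.* Let $p=(a,b,c,d)\in P_n$ with $|p|=n-\varepsilon$. An element $q\succeq p$ of $P_n$ has first two coordinates $a-i$ and $b-j$, with $0\le i\le a$ and $0\le j\le b$. There are then $2(i+j)+2\varepsilon-1$ choices for its last two coordinates. So the number of such $q$ is
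$$\operatorname{up}(p)=(a+1)(b+1)(a+b+2\varepsilon-1).$$
We have $N_{1,l}(n)=\sum_{p}(\nu(n)-\operatorname{up}(p))^l$. For all $n\ge0$,
$$\sum_{p\ge0,\ |p|=n-\varepsilon}\binom a{i_1}\binom b{i_2}\binom c{i_3}\binom d{i_4}=\binom{n-\varepsilon+3}{i_1+i_2+i_3+i_4+3}.$$
Hence $N_{1,l}$ is a polynomial of degree at most $3(l+1)$.

The order-reversing map $(a,b,c,d)\mapsto(c,d,a,b)$ gives $N_{k,l}=N_{l,k}$, and $N_{0,l}=\nu^l$. This covers every case with $k+l\le3$. Now apply (2). ∎

The period 3 enters with the next coefficient.

**Lemma 8.** $a_4(n)\equiv[3\mid n]+[4\mid n]\pmod2$.

*Proof.* By periodicity we may assume $n\ge0$. The swap $a\leftrightarrow b$ and the map $(a,b,c,d)\mapsto(c,d,a,b)$ generate a group of order 8 that preserves comparability in $P_n$. So $a_4(n)$ has the same parity as the number of invariant 4-element antichains.

There is at most one fixed point $(a,a,a,a)$ in $P_n$. An orbit of size 2 has the form $\{(a,a,c,c),(c,c,a,a)\}$ and is a chain. Hence an invariant 4-element antichain is a single orbit. There are two kinds of orbit of size 4.

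- The orbit of $(a,b,a,b)$, with $a<b$, is always an antichain.
- The orbit of $(a,a,c,d)$, with $c<d$, is an antichain exactly when $c<a<d$.

Counting these by coordinate sum gives
$$\sum_{n\ge0}a_4(n)z^n\equiv(z+z^2)\left(\frac{z^2}{(1-z^2)(1-z^4)}+\frac{z^4}{(1-z)(1-z^3)(1-z^4)}\right)\pmod 2.$$
Over $\mathbb F_2$ we have $1+z^4+z^5=(1+z+z^2)(1+z+z^3)$. So the right side equals
$$\frac{z^3}{(1+z)^5}+\frac{z^5}{(1+z^3)(1+z)^4}=\frac1{1+z^3}+\frac1{1+z^4}.\qquad∎$$

*Proof of Theorem 1.* For $n\in\mathbb Z$ put
$$E(n)=M(n)-16[3\mid n],\qquad F(n)=n+1+[n\text{ odd}]+16[n\equiv0,2,3,5\bmod8].$$
By Lemma 8,
$$E(n)\equiv1+2a_1(n)+4a_2(n)+8a_3(n)+16[4\mid n]\pmod{32}.$$

Let $\Delta$ be the forward difference operator. Modulo 2, $\Delta^8$ annihilates every integer sequence of period 8. Also $\Delta^{10}[n\text{ odd}]=\pm2^9$. With Lemma 7, this gives $\Delta^{10}E\equiv\Delta^{10}F\equiv0\pmod{32}$.

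Modulo 32, both $E$ and $F$ change sign under $n\mapsto-3-n$. For $E$ this follows from (4), and for $F$ it is immediate. The values
$$M(-1),\dots,M(3)=1,\ 1,\ 3,\ 19,\ 293$$
show that $E\equiv F$ at $-1,\dots,3$. By symmetry they agree at the ten consecutive integers $-6,\dots,3$, and hence everywhere. This proves the formula.

Modulo 16, $M(n)$ is $b(n)=n+1+[n\text{ odd}]$. This satisfies $b(n+2^k)=b(n)+2^k$ for $k\ge1$, and $b(-3-n)=-b(n)$. So both conjectures hold for $k\le4$.

The least period modulo 32 is a multiple of 16 and divides 96. The formula rules out 16, 32 and 48. So no power of 2 is a period modulo 32, and Conjecture 1 fails for each $k\ge5$.

For a given $k$, Conjecture 2 implies Conjecture 1: use the same $n'$ for $n$ and for $n+2^k$. So it fails too. Finally, $M(2^j)\equiv17\pmod{32}$ for all $j\ge5$, so $M$ is discontinuous at 0. ∎

As an independent check, the formula gives the residues $5,23,23,9,25,27,27,29,29$ for $n=4,\dots,12$. These agree with Propp's table, and none of them was used in the proof.

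## 5. A determinant for $L$

Define monic polynomials by $U_{-1}=V_{-1}=0$, $U_0=V_0=1$ and
$$U_{j+1}=xU_j-U_{j-1},\qquad V_{j+1}=xV_j+V_{j-1}.$$
Put
$$G_n(x,y)=\sum_{i+j=n-1}U_i(x)V_j(x)\,U_i(y)V_j(y).$$
Each variable occurs only with the $\lceil n/2\rceil$ exponents $n-1,n-3,\dots$.

**Lemma 9.** *For $n\ge1$, $L(n)$ is the determinant of the $\lceil n/2\rceil\times\lceil n/2\rceil$ coefficient matrix of $G_n$.*

*Proof.* As Propp observes, cutting every tile into two horizontal dominoes gives the unique all-horizontal tiling of $AD_n$. Hence $L(n)$ counts the perfect matchings of the following graph. Take two mirror-image copies of the grid graph on $\{(i,j)\in\mathbb Z_{\ge0}^2:i+j\le n-1\}$, and join corresponding vertices on the diagonal $i+j=n-1$.

In either copy, call $(i,j)$ black if $i+j\equiv n-1\pmod 2$, and white otherwise. Give sign $-1$ to each edge from a white vertex $(i,j)$ to $(i,j+1)$, and sign $+1$ to all other edges. The square faces have sign product $-1$. The hexagonal faces between the copies have sign product $+1$. By Kasteleyn's theorem [Ka],
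$$L(n)=\left|\det\begin{pmatrix}D&B^{\mathsf T}\\B&0\end{pmatrix}\right|.$$
Here $B$ is the signed white-by-black adjacency matrix of one copy, and $D$ is the coordinate projection onto the vertices with $i+j=n-1$.

Let $F$ be the matrix whose row at a black vertex $(i,j)$ lists the coefficients of $x^{n-1},x^{n-3},\dots$ in $U_iV_j$. The recurrences give $BF=0$.

The rows of $F$ at the black vertices $(0,j)$ form a unitriangular matrix. The columns of $B$ at the other black vertices form a unitriangular matrix $B_1$, if we pair white $(i,j)$ with black $(i+1,j)$ and order by $i$.

Thus the columns of $F$, together with the unit vectors at the black vertices with $i\ge1$, form a unimodular basis. Changing to this basis on both sides turns the displayed matrix into
$$\begin{pmatrix}F^{\mathsf T}DF&*&0\\ *&*&B_1^{\mathsf T}\\0&B_1&0\end{pmatrix}.$$
Its determinant is $\pm\det F^{\mathsf T}DF$. The matrix $F^{\mathsf T}DF$ is positive semidefinite and is the coefficient matrix of $G_n$. ∎

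**Lemma 10.** *Write $\mathcal U_j=U_j(x)U_j(y)$ and $\mathcal V_j=V_j(x)V_j(y)$. Then*
$$2(x^2+y^2)\,G_n=\mathcal V_{n+1}-\mathcal V_{n-1}-\mathcal U_{n+1}+\mathcal U_{n-1}.\tag{5}$$

*Proof.* The Binet formulas are
$$U_j(\xi+\xi^{-1})=\frac{\xi^{j+1}-\xi^{-j-1}}{\xi-\xi^{-1}},\qquad V_j(\lambda-\lambda^{-1})=\frac{\lambda^{j+1}-(-\lambda^{-1})^{j+1}}{\lambda+\lambda^{-1}}.\tag{6}$$
Summing geometric series gives the classical identities
$$\mathcal U:=\sum_j\mathcal U_jz^j=\frac{1-z^2}{1-xyz+(x^2+y^2-2)z^2-xyz^3+z^4},$$
$$\mathcal V:=\sum_j\mathcal V_jz^j=\frac{1-z^2}{1-xyz-(x^2+y^2+2)z^2-xyz^3+z^4}.$$
Hence $2(x^2+y^2)z^2\,\mathcal U\mathcal V=(1-z^2)(\mathcal V-\mathcal U)$. Compare coefficients of $z^{n+1}$. ∎

## 6. Perturbations of a Cauchy determinant

Let $\Lambda$ be the ring of functions $g:\mathbb Z_{\ge1}\to\mathbb Z_2$ such that, for every $k$,
$$m\equiv m'\pmod{2^k}\ \Longrightarrow\ g(m)\equiv g(m')\pmod{2^k}.$$
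It is closed under uniform limits, and its unit group $\Lambda^\times$ consists of its odd-valued elements. Theorem 3 says exactly that $L_0,L_1\in\Lambda^\times$.

The functions $m$, $[m\text{ odd}]$ and $(-1)^{\lfloor(m+1)/2\rfloor}$ lie in $\Lambda$. If $g\in\Lambda^\times$, then $g(m)^m\in\Lambda^\times$, because the exponent of $(\mathbb Z/2^k)^\times$ divides $2^k$.

Let $N=2m+1$, and let $\zeta$ be a primitive $N$th root of unity. Following Cohn, we work in the unramified ring $\mathcal O=\mathbb Z_2[\zeta]$. For $1\le i\le m$ put
$$x_i=\zeta^i+\zeta^{-i},\qquad t_i=2/x_i^2.$$
The $\pm x_i$ are the $2m$ distinct roots of $U_{2m}$, and
$$V_{2m}(x)=\prod_{i=1}^m(x^2+x_i^2)=\sum_j\binom{m+j}{2j}x^{2j}.$$
So $\prod x_i^2=1$ and each $x_i$ is a unit. Writing $e_j$ for the elementary symmetric functions, we also obtain
$$\prod_i t_i=2^m,\qquad\sum_i\frac1{t_i}=\frac{2m-1}2,\qquad e_j(t_1,\dots,t_m)=2^j\binom{m+j}{2j}.\tag{7}$$

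The last function lies in $\Lambda$. Indeed, by Vandermonde's identity, $\binom{y+2^k}{2j}-\binom y{2j}$ is an integer combination of the $\binom{2^k}i$ with $1\le i\le2j$. Each of these has valuation at least $k-v_2(i)\ge k-j$. This gives the following principle.

**(S)** *For each $r\ge0$, let $\varphi_r$ be a finite $\Lambda$-linear combination of integer symmetric functions that are homogeneous of degree $r$ and independent of $m$. Then $\sum_r\varphi_r(t_1,\dots,t_m)$ lies in $\Lambda$ and is congruent to $\varphi_0$ modulo 2.*

Indeed, the $r$th term is a polynomial over $\Lambda$ in the $e_j$, and its values are divisible by $2^r$. In particular, $\prod_ig(t_i)\in\Lambda^\times$ whenever $g\in\Lambda[[t]]$ has constant term 1.

For $H\in\Lambda[[t,u]]$, define a function of $m$ by
$$\mathcal D[H]=\det\left(\frac{H(t_i,t_j)}{t_i+t_j}\right)_{i,j=1}^m\Big/\det\left(\frac1{t_i+t_j}\right)_{i,j=1}^m.$$
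The denominator is nonzero by Cauchy's determinant formula.

**Proposition 11.** *Let $H=\sum h_{ab}t^au^b\in\Lambda[[t,u]]$ be symmetric. Suppose that*
$$h_{00}=0,\qquad h_{10}\in\Lambda^\times,\qquad h_{11}-2h_{20}\in2\Lambda^\times,\qquad H(t,t)\in2\Lambda[[t]].$$
*Then $\mathcal D[H]/2^{3m-1}\in\Lambda^\times$.*

*Proof.* **Step 1: operators.** Let $T=\operatorname{diag}(t_i)$ and $C=(1/(t_i+t_j))$, and let $\mathbf 1$ be the all-ones column. Put
$$\pi=\tfrac12\mathbf 1^{\mathsf T}C^{-1},\qquad\Pi=\mathbf 1\pi,\qquad T^*=CTC^{-1}.$$
From $TC+CT=\mathbf 1\mathbf 1^{\mathsf T}$ we get $T^*=2\Pi-T$. The matrix in the numerator of $\mathcal D[H]$ is $\sum h_{ab}T^aCT^b$. So
$$\mathcal D[H]=\det H(T,T^*),$$
where powers of $T$ are always written to the left of powers of $T^*$.

We have the partial fraction expansion
$$\prod_i\frac{z+t_i}{z-t_i}=1+\sum_i\frac{2\pi_i}{z-t_i}.$$
To identify the residues, note that the left side vanishes at each $z=-t_j$.

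Put $\mu_a=\pi T^a\mathbf 1$. Expanding at $z=\infty$ shows that, for $a\ge0$, $\mu_a$ is an integer symmetric function of degree $a+1$, independent of $m$. Expanding at $z=0$ and using (7) gives
$$\mu_{-1}=[m\text{ odd}],\qquad\mu_{-2}=(-1)^{m+1}\frac{2m-1}2.\tag{8}$$

**Step 2: determinants of words.** Call $K$ *small* if $K=\sum_w\kappa_ww$, where $w$ ranges over the nonempty words in $T,\Pi$ and $\kappa_w\in\Lambda$. In the basis $(T/2)^j\mathbf 1$, $0\le j<m$, both $T$ and $\Pi$ have even integer entries. So such series converge. We claim that
$$\det(I+K)\in\Lambda^\times\quad\text{for every small }K.\tag{9}$$

Regard the $t_i$ and $\kappa_w$ as indeterminates. Consider the coefficient in $\det(I+K)$ of a monomial in the $\kappa_w$ of total word length $r$.

The trace of a word is either a power sum of the $t_i$ or a product of $\mu_a$'s with $a\ge0$. By the identity $\det=\exp\operatorname{tr}\log$, our coefficient is therefore a symmetric function over $\mathbb Q$ of degree $r$, independent of $m$.

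In the basis $T^j\mathbf 1$, $0\le j<m$, the entries of $T$ and $\Pi$ are integer polynomials in the $t_i$. Taking $m\ge r$ shows that this symmetric function has integer coefficients. Now (S) proves (9).

**Step 3: factorization.** Write $H(t,0)=h_{10}\,t\,g(t)$, where $g\in\Lambda[[t]]$ and $g(0)=1$. The series $H/(g(t)g(u))-h_{10}(t+u)$ vanishes at $t=0$ and at $u=0$. Hence
$$H=g(t)g(u)\bigl(h_{10}(t+u)+tu\,Q(t,u)\bigr)$$
for some $Q\in\Lambda[[t,u]]$. Comparing coefficients of $tu$ gives $Q(0,0)=h_{11}-2h_{20}=2\eta$ with $\eta\in\Lambda^\times$.

The last hypothesis gives $Q(t,t)\in2\Lambda[[t]]$, and hence $Q(t,-t)\in2\Lambda[[t]]$. Since $T^*=2\Pi-T$, it follows that $Q(T,T^*)=2\eta(I+K)$ with $K$ small.

By (8), $\pi T^{-1}T^*=(2\mu_{-1}-1)\pi=(-1)^{m+1}\pi$. So, with $\kappa=(-1)^{m+1}h_{10}/\eta\in\Lambda^\times$,
$$H(T,T^*)=2\eta\;g(T)\,T\,\bigl(I+K+\kappa\,T^{-1}\mathbf 1\,\pi T^{-1}\bigr)\,T^*g(T^*).$$
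The last term in the bracket has rank one. Taking determinants gives
$$\mathcal D[H]=2^{3m}\eta^m\prod_ig(t_i)^2\cdot\det(I+K)\cdot\Bigl(1+\kappa\,\pi T^{-1}(I+K)^{-1}T^{-1}\mathbf 1\Bigr).$$

Expand $(I+K)^{-1}$ in words $w$. For the empty word, $\pi T^{-1}wT^{-1}\mathbf 1=\mu_{-2}\in\frac12\Lambda^\times$. For a word of length $r\ge1$, it is a product of $\mu_a$'s with all $a\ge-1$ and $\sum(a+1)=r-1$. This product lies in $\Lambda$, and its values are divisible by $2^{r-1}$.

So the nonempty words contribute an element of $\Lambda$, and the last factor lies in $\frac12\Lambda^\times$. Together with (S) and (9), this proves the proposition. ∎

## 7. Proof of Theorem 3

Let $s=t+t^3+\cdots\in\mathbb Z[[t]]$ be the solution of $s=t(1+s^2)$. Define
$$A(t)=\frac{1+s^2}{1+s}\sum_{j\ge0}4^j\binom{m+j}{2j}s^{2j},\qquad\gamma(t)=Ns\sum_{j\ge0}\frac{4^j}{2j+1}\binom{m+j}{2j}s^{2j},$$
and put $\beta=(1+t)A-\gamma$. Since $4^j\binom{m+j}{2j}\in2^j\Lambda$, these series lie in $\Lambda[[t]]$. Their first terms are
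$$\begin{aligned}A&=1-t+(2+2m+2m^2)t^2+O(t^3),\\ \gamma&=Nt+O(t^3),\\ \beta&=1-Nt+\tfrac12(N^2+1)t^2+O(t^3).\end{aligned}\tag{10}$$
Modulo $2\Lambda[[t]]$ we have $A\equiv1+s$ and $\gamma\equiv s$. Hence
$$\beta\equiv1+tA\pmod{2\Lambda[[t]]}.\tag{11}$$

**Lemma 12.** *At $x=x_i$ and $t=t_i$,*
$$V_{2m}(x)=xtA(t),\qquad V_{2m\pm1}(x)=\gamma(t)\pm A(t),\qquad V_{2m-2}(x)=x\beta(t).$$

*Proof.* Let $W=V_{2m+1}+V_{2m-1}$. This is the Lucas polynomial
$$W(x)=\sum_j\frac N{2j+1}\binom{m+j}{2j}x^{2j+1},$$
and (6) gives $W(\lambda-\lambda^{-1})=\lambda^N-\lambda^{-N}$.

Let $\xi=\zeta^i$. At $\lambda=\xi$, the polynomial $\lambda^2-x\lambda-1$ has value $-2$ and unit derivative. By Hensel's lemma it has a root $\lambda=\rho\xi$ with $\rho\in1+2\mathcal O$. Put $\sigma=(\rho-\rho^{-1})/2\in2\mathcal O$.

The equation $\lambda-\lambda^{-1}=\xi+\xi^{-1}$ reads $\xi^2\rho(\rho-1)=\rho+1$. It follows that $\rho\ne\pm1$ and
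$$x^2=\frac{(\rho+\rho^{-1})^2}{\rho-\rho^{-1}}=\frac{2(1+\sigma^2)}\sigma,\qquad\lambda+\lambda^{-1}=2\lambda-x=\frac{2x(1+\sigma)}{\rho+\rho^{-1}}.$$
The first identity says $\sigma=t(1+\sigma^2)$. This equation has a unique solution in $2\mathcal O$, so $\sigma=s(t)$.

Since $\lambda^N=\rho^N$, we obtain $W(x)=W(2\sigma)=2\gamma(t)$ and
$$V_{2m}(x)=\frac{\rho+\rho^{-1}}{\lambda+\lambda^{-1}}V_{2m}(2\sigma)=\frac{2(1+\sigma^2)}{x(1+\sigma)}V_{2m}(2\sigma)=\frac{2A(t)}x=xtA(t).$$
The other formulas follow from $V_{2m+1}-V_{2m-1}=xV_{2m}$ and $V_{2m-2}=V_{2m}-xV_{2m-1}$. ∎

Put $R=\prod_{i,j=1}^m(x_i^2+x_j^2)$. By Lemma 12,
$$R=\prod_iV_{2m}(x_i)=2^m\prod_ix_i\prod_iA(t_i).$$
The product $\prod_i x_i$ is $\pm1$. Counting the negative numbers among the $2\cos(2\pi i/N)$, as in [Co], shows that it equals $(-1)^{\lfloor(m+1)/2\rfloor}$. So (S) gives
$$R/2^m\in\Lambda^\times.\tag{12}$$

Let $\delta=\prod_{i<j}(x_i^2-x_j^2)^2$. By Lemma 9, Vandermonde's determinant and $\prod x_i^2=1$,
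$$\det\bigl(G_n(x_i,x_j)\bigr)_{i,j=1}^m=\delta\,L(n)\qquad\text{for }n\in\{2m-1,2m\}.\tag{13}$$
Cauchy's formula gives $\det(1/(x_i^2+x_j^2))=\delta/R$. Also $x_i^2+x_j^2=2(t_i+t_j)/(t_it_j)$. Rescaling rows and columns therefore gives
$$\det\left(\frac{H(t_i,t_j)}{x_i^2+x_j^2}\right)=\frac{\delta\,\mathcal D[H]}R.\tag{14}$$

**The case $n=2m$.** Since $U_{2m}(x_i)=0$, we have $U_{2m+1}(x_i)=-U_{2m-1}(x_i)$. So the $\mathcal U$ terms in (5) cancel. Lemma 12 gives
$$G_{2m}(x_i,x_j)=\frac{H_0(t_i,t_j)}{x_i^2+x_j^2},\qquad H_0=A(t)\gamma(u)+\gamma(t)A(u).$$
By (10), this series has $h_{00}=0$, $h_{10}=N$ and $h_{11}-2h_{20}=-2N$. Also $H_0(t,t)=2A(t)\gamma(t)$. So Proposition 11 applies, and (12)–(14) give
$$L_0(m)=\frac{\mathcal D[H_0]/2^{3m-1}}{R/2^m}\in\Lambda^\times.$$

**The case $n=2m-1$.** By (6), $U_{2m}(x_i)=0$ and $U_{2m-2}(x_i)=-x_i$. So (5) and Lemma 12 give
$$G_{2m-1}(x_i,x_j)=\frac{x_ix_j\,H_1(t_i,t_j)}{2(x_i^2+x_j^2)},\qquad H_1=1+tuA(t)A(u)-\beta(t)\beta(u).$$
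By (10), this series has $h_{00}=0$, $h_{10}=N$ and
$$h_{11}-2h_{20}=(1-N^2)+(N^2+1)=2.$$
By (11), $H_1(t,t)\in2\Lambda[[t]]$. So Proposition 11 applies again. Equations (13) and (14) give $L(2m-1)=2^{-m}\mathcal D[H_1]/R$, and hence
$$L_1(m)=\frac{\mathcal D[H_1]/2^{3m-1}}{R/2^m}\in\Lambda^\times.$$

Thus $L_0$ and $L_1$ take odd integer values and have period dividing $2^k$ modulo $2^k$. This proves Theorem 3. ∎

## References

[BL] G. Barkley and R. I. Liu, Channels, billiards, and perfect matching 2-divisibility, *Electron. J. Combin.* 28 (2021).

[BR] M. Beck and S. Robins, *Computing the Continuous Discretely*, 2nd ed., Springer, 2015.

[CG] W. Cheng and X. Guo, On the 2-adic behavior of the number of domino tilings on a torus, *Contrib. Discrete Math.* 14 (2019), 55–70.

[Ci] M. Ciucu, Enumeration of perfect matchings in graphs with reflective symmetry, *J. Combin. Theory Ser. A* 77 (1997), 67–97.

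[Co] H. Cohn, 2-adic behavior of numbers of domino tilings, *Electron. J. Combin.* 6 (1999), #R14.

[Eh] R. Ehrenborg, The cubical matching complex, *Ann. Comb.* 18 (2014), 75–81.

[EKLP] N. Elkies, G. Kuperberg, M. Larsen and J. Propp, Alternating-sign matrices and domino tilings I, II, *J. Algebraic Combin.* 1 (1992), 111–132, 219–234.

[Jo] D. Jojić, The cubical matching complex revisited, arXiv:1904.03881.

[Ka] P. W. Kasteleyn, Graph theory and crystal physics, in *Graph Theory and Theoretical Physics*, Academic Press, 1967, 43–110.

[Pr] J. Propp, Some 2-adic conjectures concerning polyomino tilings of Aztec diamonds, *Integers* 23 (2023), #A30. Conjectures are numbered as in arXiv:2204.00158.

[St] R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.

[Th] W. P. Thurston, Conway's tiling groups, *Amer. Math. Monthly* 97 (1990), 757–773.

[WR] B. Widom and J. S. Rowlinson, New model for the study of liquid–vapor phase transitions, *J. Chem. Phys.* 52 (1970), 1670–1684.
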